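\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\bm{\mathbf{m}}
\def\ba{\mathbf{a}}
\def\bp{\mathbf{p}}
\def\bq{\mathbf{q}}
\def\bw{\mathbf{w}}
\def\ZZ{{\mathbb Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ee}{e}
\DeclareMathOperator{\length}{l}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title{On the error term in the volume--multiplicity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

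\begin{abstract}
We show that in a complete local ring of dimension $n$, in any characteristic,
the inequality $\ee(I)\leq n!\cdot\length(R/I)$ holds for all zero-dimensional
ideals $I$, up to a constant times the multiplicity of $I$ on any hypersurface
containing the singular locus. For rings containing a field and hypersurfaces
from the Jacobian ideal, the best constant is $n/2$. This gives the equality
between volume and multiplicity of a graded sequence with a one-sided error
term of optimal order, and a two-sided one for Abhyankar valuations. It also
gives the optimal error term in the asymptotic Lech inequality for isolated
singularities.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\bm)$ be a Noetherian local ring of dimension $n\geq 1$, and let
$\ba_\bullet=\{\ba_m\}_{m\geq 1}$ be a graded sequence of zero-dimensional
ideals: each $\ba_m$ has finite colength, and
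$\ba_l\cdot\ba_m\subseteq\ba_{l+m}$. The powers of one ideal form such a
sequence, and so do the valuation ideals of a real valuation centered at $\bm$.
The volume--multiplicity formula is the equality
\begin{equation}\label{vm}
\lim_{m\to\infty}\frac{n!\cdot\length(R/\ba_m)}{m^n}=\ee(\ba_\bullet),
\qquad\text{where}\quad
\ee(\ba_\bullet):=\inf_{m}\frac{\ee(\ba_m)}{m^n}.
\end{equation}

With a limit superior on the left, this was proved by Ein, Lazarsfeld and Smith
\cite{els} for a class of sequences which includes those of Abhyankar
valuations on smooth complex varieties. Musta\c{t}\u{a}
\cite[Theorem~1.7]{mustata} proved it for all sequences in a regular ring
containing a field. Singular rings were then treated using Okounkov bodies,
starting with \cite{lm}. The final result of this kind is due to Cutkosky
\cite{cutkosky}, \cite{cutkosky2}: formula (\ref{vm}) holds for all
$\ba_\bullet$ exactly when the nilradical of $\widehat R$ has dimension less
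than $n$. See \cite{dm} for families which are only weakly graded.

The upper bound for the colengths in (\ref{vm}) is formal. In a regular ring,
the lower bound follows from Lech's inequality
$\ee(I)\leq n!\cdot\length(R/I)$, which holds for each ideal separately
\cite{lech}. In a singular ring this inequality can fail, but there are
asymptotic versions, with a factor $1+\epsilon$ on the right. Blum and Liu
\cite[Lemma~13]{bl} obtained one for ideals lying between two large comparable
powers of $\bm$. Huneke, Ma, Quy and Smirnov \cite{hmqs} conjectured that if
$\widehat R$ has an isolated singularity, then it is enough for the colength to
be large. They proved this in positive characteristic with perfect residue
field, and Chen and Liu \cite{cl} have recently proved it in general, by a
compactness argument.

Our main result is one inequality which implies these statements, with error
terms of optimal order. Suppose that $R$ is complete. We show that there is a
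constant $C$ such that
\begin{equation}\label{intro}
\ee(I)\leq n!\cdot\length(R/I)+C\cdot\deg_I(c)
\end{equation}
for every zero-dimensional ideal $I$ and every parameter $c$ vanishing on the
singular locus. Here $\deg_I(c)$ is the multiplicity of $I$ on $R/cR$. If $R$
contains a field and $c$ is in the Jacobian ideal, then we can take $C=n/2$,
and no smaller number works for all such rings. In mixed characteristic our
constant is not explicit.

The last term in (\ref{intro}) is homogeneous of degree $n-1$ in $I$. It
follows that in every ring in which (\ref{vm}) holds for all sequences, we have
$$n!\cdot\length(R/\ba_m)\geq\ee(\ba_m)-O(m^{n-1})
\geq\ee(\ba_\bullet)\,m^n-O(m^{n-1}).$$
There is no rate of convergence in the other direction for arbitrary sequences,
but for Abhyankar valuations we get the error $O(m^{n-1})$ on both sides. If
$\widehat R$ has an isolated singularity, we obtain
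$$\ee(I)\leq n!\cdot\length(R/I)+O\bigl(\length(R/I)^{1-1/n}\bigr).$$

\bigskip

The closest earlier result is in \cite[\S 2]{hmqs}. In characteristic $p$, the
Hilbert--Kunz multiplicity of $I$ is compared there with $\length(R/I)$, up to
a multiple of $\length(R/(I+cR))$, where $c$ is a fixed discriminant. That
estimate already gives the error $O(m^{n-1})$ for graded sequences in
characteristic $p$. We also borrow from \cite{hmqs} the idea of making $c$
generic by adjoining variables.

Our proof takes place in a regular ring $S$ mapping onto $R$. In characteristic
$p$, the colength of a Frobenius power of an ideal in $S$ is known exactly. We
bound it from below by taking Taylor expansions in directions transversal to
$R$. The loss is measured by a determinant, and this is the source of the
constant $n/2$. Characteristic zero follows by approximation and reduction mod
$p$. In mixed characteristic we extract roots of the equations of $R$ instead,
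and count with the normalized length studied in \cite{clmst}. The role of the
Jacobian ideal is then played by the cohomology annihilator of \cite{it}.

\smallskip

The paper is organized as follows. In \S 1 we state the theorem, derive its
first consequences, and reduce it to a statement about systems of parameters.
This statement is proved in \S 2 for rings containing a field and in \S 3 for
the remaining rings. Abhyankar valuations are treated in \S 4.

\section{Colength versus multiplicity}

Throughout, $(R,\bm)$ is a Noetherian local ring of dimension $n\geq 1$. We
allow the unit ideal among the zero-dimensional ideals, with multiplicity $0$.
If $u$ is a finite set of variables, we put $R(u)=R[u]_{\bm R[u]}$. We refer to
\cite{hs} for basic facts about multiplicities and reductions.

\begin{definition}
Let $c\in R$ be such that $\dim(R/cR)<n$. For a zero-dimensional ideal $I$, we
put
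$$\deg_I(c):=\lim_{m\to\infty}\frac{(n-1)!\cdot\length(R/(I^m+cR))}{m^{n-1}}.$$
\end{definition}

If $c$ is a nonzerodivisor, this is the degree function of Rees. We have
$\deg_{I^m}(c)=m^{n-1}\deg_I(c)$, and $\deg_I(c)$ does not increase when $I$ is
enlarged.

If $R=k[[y_1,\ldots,y_{n+h}]]/\bp$, with $k$ a field, the Jacobian ideal
$\Jac(R)\subseteq R$ is generated by the $h\times h$ minors of the matrices
$(\partial f_j/\partial y_i)$, with $f_j\in\bp$.

\begin{theorem}\label{main}
Let $R$ be complete. Below, $I$ runs over the zero-dimensional ideals of $R$,
and $c$ over the elements with $\dim(R/cR)<n$.
\begin{enumerate}
\item There is a constant $C$, depending only on $R$, such that whenever
$R[1/c]$ is regular, we have
$$\ee(I)\leq n!\cdot\length(R/I)+C\cdot\deg_I(c).$$
\item If $R$ contains a field and $c\in\Jac(R)$, then
$$\ee(I)\leq n!\cdot\length(R/I)+\frac n2\cdot\deg_I(c).$$
\end{enumerate}
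\end{theorem}

We first deduce the quantitative form of (\ref{vm}).

\begin{corollary}\label{graded}
Suppose that the nilradical of $\widehat R$ has dimension less than $n$. There
is a constant $C_1$, depending only on $R$, with the following properties.
\begin{enumerate}
\item If $\bm^t\subseteq I$, with $t\geq 1$, then
$\ee(I)\leq n!\cdot\length(R/I)+C_1t^{n-1}$.
\item If $\ba_\bullet$ is a graded sequence with $\bm^t\subseteq\ba_1$, then
for every $m$,
$$\ee(\ba_\bullet)\leq\frac{\ee(\ba_m)}{m^n}\leq
\frac{n!\cdot\length(R/\ba_m)}{m^n}+\frac{C_1t^{n-1}}{m}.$$
Moreover, $\ee(\ba_m)/m^n$ and $n!\cdot\length(R/\ba_m)/m^n$ both converge to
$\ee(\ba_\bullet)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $R$ is complete. Its singular locus is closed, and by
hypothesis it contains no component of dimension $n$. By prime avoidance, there
is $c$ as in Theorem~\ref{main}~(1). Since
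$\deg_I(c)\leq t^{n-1}\deg_{\bm}(c)$, we get (1) with $C_1=C\deg_{\bm}(c)$. The
inequalities in (2) follow, because $\bm^{tm}\subseteq\ba_m$.

For the convergence we argue as in \cite[Lemma~1.10]{mustata}. Fix $j$. For
$1\leq i\leq j$ we have $\ba_j^l\ba_i\subseteq\ba_{jl+i}$, and
$n!\cdot\length(R/\ba_j^l\ba_i)/l^n$ tends to $\ee(\ba_j)$ as $l\to\infty$.
Hence $\limsup_m n!\cdot\length(R/\ba_m)/m^n\leq\ee(\ba_j)/j^n$, and we take the
infimum over $j$.
\end{proof}

\begin{remark}\label{norate}
By Cutkosky's theorem, the hypothesis on $\widehat R$ is necessary. In general,
there is also no rate of convergence from above. Let $\phi$ be any positive,
increasing, concave function with $\phi(m)/m\to0$, and put
$\ba_m=\bm^{m+\lceil\phi(m)\rceil}$. This is a graded sequence with
$\ee(\ba_\bullet)=\ee(\bm)$, and
$$n!\cdot\length(R/\ba_m)-\ee(\ba_\bullet)m^n\geq\phi(m)m^{n-1}-O(m^{n-1}).$$
\end{remark}

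The next corollary sharpens \cite[Theorem~1.1]{cl}.

\begin{corollary}\label{isolated}
If $\widehat R$ is regular on the punctured spectrum, then there is a constant
$C_2$ such that for every zero-dimensional ideal $I$,
$$\ee(I)\leq n!\cdot\length(R/I)+C_2\cdot\length(R/I)^{1-1/n}.$$
\end{corollary}

\begin{proof}
We may assume that $I\subseteq\bm$. After passing to the completion of
$\widehat R(u)$, we may also assume that $R$ is complete, with infinite residue
field. Theorem~\ref{main}~(1) applies to every parameter $c\in\bm$. If $n=1$,
we fix one such $c$, and then $\deg_I(c)=\length(R/cR)$ is constant.

If $n\geq 2$, we choose $c$ general with respect to $I$. Then $\deg_I(c)$ is
the mixed multiplicity $\ee(I^{[n-1]},\bm)$. By the inequalities of Teissier
and Rees--Sharp, this is at most $\ee(I)^{1-1/n}\ee(\bm)^{1/n}$ (see
\cite[Chapter~17]{hs}). Finally, $\ee(I)\leq n!\cdot\ee(\bm)\length(R/I)$ by
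\cite{lech}.
\end{proof}

\begin{example}\label{sharp}
Let $R=k[[y_0,\ldots,y_n]]/(y_0^r+\cdots+y_n^r)$, where $r>n$ is invertible in
$k$. This is an isolated singularity. Take $I=\bm^m$, with $m\geq r$, and
$c=y_0^{r-1}\in\Jac(R)$. We have
$$\ee(I)=rm^n,\qquad \deg_I(c)=r(r-1)m^{n-1},\qquad
\length(R/I)=\sum_{i=0}^{r-1}\binom{m+n-1-i}{n}.$$
Therefore
$$\ee(I)-n!\cdot\length(R/I)=\frac n2\,r(r-n)\,m^{n-1}+O(m^{n-2}).$$
It follows that the orders of the error terms in Corollaries~\ref{graded} and
\ref{isolated} are optimal. Letting $r\to\infty$, we see that the constant
$n/2$ in Theorem~\ref{main} is optimal, for every $n$ and every $k$.
\end{example}

We now begin the proof of Theorem~\ref{main}. We write $x$ for a sequence
$x_1,\ldots,x_{n-1}$, and $\ee(x,c)$ for the multiplicity of the ideal
generated by $x$ and $c$.

\begin{lemma}\label{reduction}
It is enough to prove Theorem~\ref{main} when $R$ is equidimensional and not
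regular, with $\deg_I(c)$ replaced by $\ee(x,c)$, where $x$ is any sequence in
$I$ such that $x,c$ is a system of parameters.
\end{lemma}

\begin{proof}
The map from $R$ to the completion of $R(u)$ is regular, and its closed fiber is
a field. It preserves the hypotheses and all numbers involved, so we may assume
that the residue field is infinite.

Next, we divide $R$ by its largest ideal of dimension less than $n$. This does
not change $\ee(I)$, and it does not increase $\length(R/I)$ or $\deg_I(c)$. It
replaces a regular ring $R[1/c]$ by a direct factor, and it maps the Jacobian
ideal into the new Jacobian ideal. Hence we may assume that $R$ is
equidimensional.

If $R$ is regular, we use Lech's inequality. Otherwise $c\in\bm$, and we may
assume that $I\subseteq\bm$. Choose $x$ in $I$ generating a reduction of $I$
modulo $c$. Then $x,c$ is a system of parameters, and
$\ee(x,c)\leq\ee(x;R/cR)=\deg_I(c)$.
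\end{proof}

The following lemma lets us compare $c$ with a generic element. Recall that the
content of a polynomial is the ideal generated by its coefficients.

\begin{lemma}\label{content}
Let $R$ be complete and equidimensional, and let $x,c$ be a system of
parameters. If the content of $g\in R[u]$ contains $c^s$, then $(x,g)R(u)$ is
zero-dimensional, of multiplicity at most $s\cdot\ee(x,c)$.
\end{lemma}

\begin{proof}
Let $P$ run over the minimal primes of $(x)$. The associativity formula gives
\begin{equation}\label{assoc}
\ee(x,c)=\sum_P\ee(x;R_P)\cdot\ee(c;R/P).
\end{equation}
The minimal primes of $(x)R(u)$ are the $PR(u)$, and none of them contains $g$.
So we have a similar formula for $x,g$ in $R(u)$, with the same first factors.

The normalization $V$ of $R/P$ is a discrete valuation ring, finite over $R/P$,
and $\ee(c;R/P)=\length_R(V/cV)$. The valuation of $g$ in $V(u)$ is the least
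valuation of a coefficient, which is at most $s$ times the valuation of $c$.
Hence $\ee(g;(R/P)(u))\leq s\cdot\ee(c;R/P)$.
\end{proof}

\section{Rings containing a field}

In this section $k$ is a field, $S=k[[y_1,\ldots,y_{n+h}]]$ with $h\geq 1$, and
$R=S/\bp$ has dimension $n$. We first treat the case when $c$ is a single
Jacobian determinant.

\begin{proposition}\label{det}
Let $f_1,\ldots,f_h\in\bp$, let $D_1,\ldots,D_h$ be derivations of $S$, and put
$c=\det(D_if_j)$. If $k$ has characteristic zero, assume that the $D_i$ are
$k$-linear combinations of the $\partial/\partial y_l$. If $I\subset R$ is
$\bm$-primary, $x$ is a sequence in $I$, and $x,c$ is a system of parameters of
$R$, then
$$\ee(I)\leq n!\cdot\length(R/I)+\frac n2\cdot\ee(x,c).$$
\end{proposition}

\begin{proof}[Proof in characteristic $p>0$]
By enlarging $\bp$ as in Lemma~\ref{reduction}, we may assume that $R$ is
equidimensional. Let $q$ be a power of $p$, and put
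$$\Lambda=R/I^q,\qquad F=R[t_1,\ldots,t_h]/(t_1^q,\ldots,t_h^q).$$
The formula $g\mapsto g+\sum_iD_i(g)t_i$ defines a continuous ring homomorphism
$S\to\Lambda[t]/(t)^2$. Since $S$ is formally smooth over ${\mathbb F}_p$
\cite[\S 28]{matsumura}, it lifts to a ring homomorphism
$$\tau\colon S\longrightarrow\Lambda\otimes_RF.$$

Let $\widetilde I\subset S$ be the inverse image of $I$. For
$g\in\widetilde I$ we have $\tau(g^q)=g^q=0$, because $t_i^q=0$. So $\tau$ kills
the Frobenius power $\widetilde I^{[q]}$. The Frobenius of $S$ is flat, hence
\begin{equation}\label{frob}
\length_S(\tau(S))\leq\length(S/\widetilde I^{[q]})=q^{n+h}\length(R/I).
\end{equation}

Filter $\tau(S)$ by the powers of $(t)$. The associated graded ring is a subring
of $\Lambda\otimes_RF$ which contains $\Lambda$. Since $f_j$ vanishes in
$\Lambda$, it also contains the linear forms $L_j=\sum_iD_i(f_j)t_i$. It
therefore contains the image of $\Lambda\otimes\psi$, where $\psi$ is the
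$R$-algebra endomorphism of $F$ with $\psi(t_j)=L_j$. If $Q$ is the cokernel of
$\psi$, then (\ref{frob}) gives
\begin{equation}\label{lower}
q^{n+h}\length(R/I)\geq q^h\length(R/I^q)-\length(Q/I^qQ).
\end{equation}

The determinant of $\psi$ on the free $R$-module $F$ is a multiplicative
polynomial function of the matrix $(D_if_j)$. It is thus a power $c^\nu$ of $c$,
and the case of a scalar matrix shows that $\nu=q^h(q-1)/2$.

Let $\overline R=R/(x)$, a ring of dimension one. By
\cite[Lemma~A.2.6]{fulton}, the lengths of the cokernel and of the kernel of
$\overline R\otimes\psi$ differ by $\nu\cdot\ee(c;\overline R)$. The kernel has
finite length, so it lies in $H^0_{\bm}(\overline R)^{\oplus q^h}$. If $P$ is a
minimal prime of $(x)$, then $c\notin P$, so $R_P$ is regular by the Jacobian
criterion. Hence $\length(\overline R_P)=\ee(x;R_P)$, and (\ref{assoc}) shows
that $\ee(c;\overline R)=\ee(x,c)$. Since $(x)\subseteq I$, we conclude that
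\begin{align*}
\length(Q/I^qQ)&\leq\binom{q+n-2}{n-1}\length(Q/(x)Q)\\
&\leq\binom{q+n-2}{n-1}\,q^h
\left(\frac{q-1}{2}\,\ee(x,c)+\length(H^0_{\bm}(\overline R))\right).
\end{align*}
We insert this in (\ref{lower}), divide by $q^{n+h}$, and let $q\to\infty$. The
result is
$$\length(R/I)\geq\frac{\ee(I)}{n!}-\frac{\ee(x,c)}{2(n-1)!}.\qedhere$$
\end{proof}

\begin{proof}[Proof in characteristic zero]
Lift the $x_i$ to $S$. Let $\widetilde I\subset S$ be the inverse image of $I$,
and put $\widetilde J=\bp+(x,c)$. Both ideals are primary to the maximal ideal
$\bm_S$. Choose an exact sequence
$$S^b\overset{\beta}\longrightarrow S^a\overset{\alpha}\longrightarrow
S\longrightarrow R\longrightarrow 0$$
such that the $f_j$ are among the entries of $\alpha$.

By Artin's approximation theorem \cite{artin}, for every $N$ there are matrices
$\alpha'$ and $\beta'$ of algebraic power series, congruent to $\alpha$ and
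$\beta$ modulo $\bm_S^N$, with $\alpha'\beta'=0$. Let $\bp'$ be the image of
$\alpha'$, and let $R'=S/\bp'$. For a fixed proper ideal $K\subset S$ and
$N\gg0$, we have $\gr_K(R')\simeq\gr_K(R)$ by \cite[Tag~07VF]{stacks}. We apply
this to $K=\widetilde I$ and to $K=\widetilde J$.

Replace the $x_i$ by polynomials $x_i'$ congruent to them modulo $\bm_S^N$, and
let $c'$ be the determinant formed from the corresponding entries of $\alpha'$.
Then $c'\equiv c$ modulo $\bm_S^{N-1}$. For $N\gg0$ we have
$\bp'+(x')\subseteq\widetilde I$ and, by Nakayama's lemma,
$\bp'+(x',c')=\widetilde J$. So the passage to $R'$ changes none of the numbers
in the statement, and we may assume that all the data are given by algebraic
power series.

The data, and the above relations between the ideals, are then defined on an
\'etale neighborhood of the zero section of ${\mathbb A}^{n+h}_A$, for some
finitely generated subring $A\subset k$. By generic freeness, after localizing
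$A$ we may assume that the graded pieces of the two associated graded rings are
free over $A$. Take the fiber over a closed point of ${\rm Spec}\,A$, and
complete it at the origin. We obtain data as in the proposition over a finite
field, for which $I$ and $(x,c)$ have the same Hilbert--Samuel functions as
before. The case of positive characteristic now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} when $R$ contains a field]
We are in the setting of Lemma~\ref{reduction}. Let $f_1,\ldots,f_a$ generate
$\bp$. For derivations $D_1,\ldots,D_b$ of $S$, let ${\bf j}\subseteq R$ be the
ideal of $h\times h$ minors of $(D_if_j)$.

For (2), we take the partial derivatives, so that $c\in{\bf j}=\Jac(R)$, and we
put $s=1$. For (1), we use the Jacobian criterion for power series rings
\cite[\S 30]{matsumura}. It says that if $R_P$ is regular, then some $h$
derivations of $S$ give a minor which is not in $P$. In characteristic zero the
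partial derivatives suffice. Since $R$ is Noetherian, we can choose
$D_1,\ldots,D_b$ such that $R$ is regular outside $V({\bf j})$. There is then an
integer $s$, depending only on $R$, such that $c^s\in{\bf j}$ whenever $R[1/c]$
is regular.

Let $U$ and $V$ be matrices of variables, of sizes $h\times b$ and $a\times h$,
and put
$$g=\det\bigl(U\cdot(D_if_j)\cdot V\bigr).$$
The products of a maximal minor of $U$ and a maximal minor of $V$ are linearly
independent over $k$. By the Cauchy--Binet formula, the content of $g$ in $R$ is
therefore ${\bf j}$.

The $D_i$ extend to the completion $k(U,V)[[y]]$ of $S(U,V)$, killing $U$ and
$V$. Over this ring $g$ is a determinant as in Proposition~\ref{det}, and it is
not a unit because $R$ is not regular. The proposition and Lemma~\ref{content}
give
$$\ee(I)\leq n!\cdot\length(R/I)+\frac{ns}{2}\cdot\ee(x,c).\qedhere$$
\end{proof}

\section{Rings of mixed characteristic}

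We start by recalling what we need from \cite{clmst}. Let $T$ be a complete
local domain of mixed characteristic, of dimension $r$, with perfect residue
field $k$. Choose a subring $A\simeq W(k)[[X_2,\ldots,X_r]]$ over which $T$ is
finite. Let $A_\infty$ be the $p$-adic completion of
$A[p^{1/p^\infty},X_2^{1/p^\infty},\ldots,X_r^{1/p^\infty}]$, and let $N$ be the
perfectoidization of $T\otimes_AA_\infty$, in the sense of Bhatt and Scholze.
Faltings' normalized length assigns a number $\lambda(M)\in[0,\infty]$ to every
$N$-module $M$ killed by a power of $\bm_T$. We use only the following
properties, in which $\bq$ is generated by a system of parameters of $T$.
\begin{enumerate}
\item[(L1)] $\lambda$ is additive in short exact sequences.
\item[(L2)] $\lambda(N/\bq N)=\ee(\bq)$.
\item[(L3)] If $j\geq1$ and $\bq^j\subseteq J\subseteq\bm_T$, then
$\lambda\bigl(N/(J+\overline{\bq^{j+r-1}})N\bigr)=\lambda(N/JN)$.
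\end{enumerate}
For (L1) see \cite[\S 2.2]{clmst}. Property (L2) is also proved in \cite{clmst}
(see the paragraph following Theorem~F there).

For (L3), let $\widehat{T^+}$ be the $p$-adic completion of the absolute
integral closure of $T$. It is a perfectoid big Cohen--Macaulay algebra by
\cite{bhatt}. The Brian\c{c}on--Skoda theorem of \cite{rs}, which refines
\cite[Theorem~4.2]{heitmann}, gives
$\overline{\bq^{j+r-1}}\subseteq\bq^j\widehat{T^+}$. By \cite[Theorem~F]{clmst},
if $\bm_T$-primary ideals $J\subseteq J'$ have the same extension to such an
algebra, then $\lambda(N/JN)=\lambda(N/J'N)$.

\smallskip

We would like to treat $N$ as a Cohen--Macaulay module, and we can do so after
neglecting the modules with $\lambda=0$. By (L1), these form a Serre subcategory
of the category of $N$-modules killed by a power of $\bm_T$. Let $\mathcal C$ be
the quotient category, and let $B$ be the pro-object $(N/\bm_T^tN)_t$ of
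$\mathcal C$. The pro-objects of $\mathcal C$ form a $T$-linear abelian
category, in which $\mathcal C$ embeds fully and exactly. For every
zero-dimensional ideal $J\subseteq T$, we have $B/JB=N/JN$.

\begin{lemma}\label{cm}
Every system of parameters $z_1,\ldots,z_r$ of $T$ is a regular sequence on
$B$. That is, each $z_i$ acts as a monomorphism on $B/(z_1,\ldots,z_{i-1})B$.
\end{lemma}

\begin{proof}
Put $J_t=(z_1,\ldots,z_{i-1},z_{i+1}^t,\ldots,z_r^t)$. The map in question is
represented by the maps
$$N/(J_t,z_i^t)N\overset{z_i}\longrightarrow N/(J_t,z_i^{t+1})N,$$
with cokernels $N/(J_t,z_i)N$. By (L2), the normalized lengths of these three
modules are $t$, $t+1$ and $1$ times $t^{r-i}\ee(z_1,\ldots,z_r)$. Hence the
kernels have $\lambda=0$.
\end{proof}

The cohomology annihilator $\ca(R_0)$ of a Noetherian ring $R_0$ is the ideal of
those $z$ which, for some $j\geq1$, kill $\Ext^j_{R_0}(M,M')$ for all finitely
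generated modules $M$ and $M'$. If $R_0$ is an excellent local ring, then
\begin{equation}\label{ca}
V(\ca(R_0))\ \text{is the singular locus of}\ R_0.
\end{equation}
Indeed, the module category of $R_0$ has a strong generator by \cite{dlt}, which
builds on a theorem of Aoki, and this implies (\ref{ca}) by
\cite[Theorem~4.3]{it}.

\begin{lemma}\label{tor}
Let $R_0$ be a Gorenstein local ring of dimension $n$, let $z\in\ca(R_0)$, and
let $I$ be an ideal containing a system of parameters $z_1,\ldots,z_n$. Let
$0\to X'\to X\to X''\to0$ be an exact sequence in an $R_0$-linear abelian
category. If $z_1,\ldots,z_n$ is a regular sequence on $X''$, then $z$ kills the
kernel of $X'/IX'\to X/IX$.
\end{lemma}

\begin{proof}
Let $M=R_0/I$. We define $\Tor_i(M,-)$ using a resolution of $M$ by finite free
modules. The kernel is a quotient of $\Tor_1(M,X'')$. Since the $z_i$ kill $M$,
the connecting maps
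$$\Tor_{i+1}(M,X''/(z_1,\ldots,z_i)X'')\longrightarrow
\Tor_i(M,X''/(z_1,\ldots,z_{i-1})X'')$$
are epimorphisms. So it suffices to show that $z$ kills
$\Tor_{n+1}(M,-)=\Tor_1(\Omega,-)$, where $\Omega$ is an $n$th syzygy of $M$.

The module $\Omega$ is maximal Cohen--Macaulay. As $R_0$ is Gorenstein, $\Omega$
is a syzygy of arbitrarily high order. Hence $z$ kills $\Ext^1(\Omega,M')$ for
every finitely generated $M'$. Taking for $M'$ a first syzygy of $\Omega$, we
see that multiplication by $z$ on $\Omega$ factors through a finite free module.
\end{proof}

We can now treat complete intersections.

\begin{proposition}\label{ci}
Let $S$ be a regular local ring of mixed characteristic and of dimension $n+h$,
let $f_1,\ldots,f_h\in\bm_S$ be a regular sequence, and put $R_0=S/(f)$. There is
a constant $\kappa$ such that for every zero-dimensional ideal $I\subset R_0$
and every $z\in\ca(R_0)$, we have
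$$\ee(I)\leq n!\cdot\length(R_0/I)+\kappa\cdot\length(R_0/(I+zR_0)).$$
\end{proposition}

\begin{proof}
Fix a system of parameters $\xi$ of $R_0$. We show that
$\kappa=n!\cdot h\cdot\ee(\xi)$ works. We lift $\xi$ and $z$ to $S$, and we also
write $I$ for its inverse image in $S$.

Choose a flat local map $S\to S'$ such that $S'$ is complete, with maximal ideal
$\bm_SS'$ and algebraically closed residue field. Let
$g_1,\ldots,g_n\in IS'$ generate a reduction of $IS'$ modulo $(f)$, so that
\begin{equation}\label{red}
I^{b+1}S'\subseteq(g)I^bS'+(f)S'
\end{equation}
for some $b$. Let $q\geq n+h$ be an integer, and put $\mu=q(b+1)$. In an
algebraic closure of the fraction field of $S'$, choose $y_i$ and $w_j$ with
$y_i^q=g_i$ and $w_j^{\mu}=f_j$. The ring $T=S'[y,w]$ is a complete local domain
with the same residue field as $S'$. Let $\rho$ be its rank over $S'$, and let
$N$ and $B$ be as above.

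For $a\in\{1,\ldots,\mu\}^h$, put $\bw_a=(w_1^{a_1},\ldots,w_h^{a_h})$. For a
zero-dimensional ideal $J\subseteq S$, put
$$\varphi_J(a)=\frac{\mu^h}{\rho\cdot a_1\cdots a_h}\cdot
\lambda\bigl(N/(JN+\bw_aN)\bigr).$$
A composition series of $S/J$ shows that
$\varphi_J(a)\leq\length(S/J)\varphi_{\bm_S}(a)$. By (L2) we have
$\varphi_{\bm_S}(\mu,\ldots,\mu)=1$, and
$\varphi_{\bm_S}(a)\leq\varphi_{(\xi,f)}(a)=\ee(\xi)$ for every $a$. Therefore
\begin{equation}\label{upper}
\varphi_I(\mu,\ldots,\mu)\leq\length(S/I),\qquad
\varphi_{I+zS}(a)\leq\ee(\xi)\cdot\length(S/(I+zS)).
\end{equation}

\emph{Step 1: passing from $(1,\ldots,1)$ to $(\mu,\ldots,\mu)$.}
Suppose that $a_j=1$, and let $a[i]$ be obtained from $a$ by replacing $a_j$ by
$i$. For $1\leq i<\mu$, Lemma~\ref{cm} gives an exact sequence
$$0\longrightarrow B/\bw_aB\overset{w_j^i}\longrightarrow B/\bw_{a[i+1]}B
\longrightarrow B/\bw_{a[i]}B\longrightarrow0.$$
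Its terms are killed by $(f)$. By the same lemma, every system of parameters of
$R_0$ is a regular sequence on them.

Let $Y_a=N/(IN+\bw_aN)$, and let $K$ be the kernel of
$w_j^i\colon Y_a\to Y_{a[i+1]}$. Lemma~\ref{tor} shows that $\lambda(zK)=0$. As
$\lambda(Y_a)$ is finite, we get
$$\lambda(K)\leq\lambda(0:_{Y_a}z)=\lambda(Y_a/zY_a),$$
and hence
$$\lambda(Y_{a[i+1]})\geq\lambda(Y_{a[i]})+\lambda(Y_a)-\lambda(Y_a/zY_a).$$
Summing over $i$ gives $\varphi_I(a[\mu])\geq\varphi_I(a)-\varphi_{I+zS}(a)$. We
apply this successively for $j=1,\ldots,h$, and deduce from (\ref{upper}) that
\begin{equation}\label{step1}
\varphi_I(1,\ldots,1)\leq\length(S/I)+h\cdot\ee(\xi)\cdot\length(S/(I+zS)).
\end{equation}

\emph{Step 2: a lower bound for $\varphi_I(1,\ldots,1)$.}
The ideal $\bq=(y,w)T$ is generated by a system of parameters, and
$$q^n\mu^h\ee(\bq)=\ee((g,f)T)=\rho\cdot\ee(I;R_0).$$
By (\ref{red}) we have $I^{b+1}T\subseteq\bq^qI^b+\bq^{q(b+1)}$. The valuative
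criterion for integral closure then gives $IT\subseteq\overline{\bq^q}$. Put
$l=q-n-h+1$ and $J=(y)^l+(w)\supseteq\bq^l$. By (L3),
$$\lambda\bigl(N/(IN+(w)N)\bigr)\geq\lambda\bigl(N/(IN+JN)\bigr)=\lambda(N/JN).$$

The module $N/(y_1^l,\ldots,y_n^l,w)N$ has normalized length $l^n\ee(\bq)$. The
image of $JN$ in it is filtered by quotients of $N/\bq N$, one for each monomial
in $y$ of degree at least $l$ with all exponents less than $l$. There are
$l^n-\binom{l+n-1}{n}$ such monomials, so
$\lambda(N/JN)\geq\binom{l+n-1}{n}\ee(\bq)$. It follows that
$$\varphi_I(1,\ldots,1)\geq\binom{q-h}{n}\frac{\ee(I;R_0)}{q^n}.$$
We combine this with (\ref{step1}), whose right hand side does not depend on
$q$, and let $q\to\infty$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
We are in the setting of Lemma~\ref{reduction}, and $R$ does not contain a
field. Write $R=S/\bp$, where $S$ is a power series ring over a Cohen ring, of
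dimension $n+h$. All minimal primes of $\bp$ have height $h\geq1$.

Let $p_1,\ldots,p_a$ generate $\bp$, and put $f_j=\sum_iu_{ji}p_i$ for
$1\leq j\leq h$, where the $u_{ji}$ are variables. These generic elements form a
regular sequence in $S(u)$. The ring $R_0=S(u)/(f)$ is excellent, of dimension
$n$, and it maps onto $R(u)$.

Let $P\supseteq\bp$ be a prime such that $R_P$ is regular. Then $\bp S_P$ is
generated by $h$ elements, so the $f_j$ generate the extension of $\bp$ to
$S(u)_{PS(u)}$. Hence $R_0$ is regular at $PS(u)$. By (\ref{ca}), the ideal
$\ca(R_0)$ is not contained in $PR_0$.

Choose $z_1,\ldots,z_t\in S[u]$ generating $\ca(R_0)$, and let
$z=\sum_iu_{11}^{N_i}z_i$, with the $N_i$ so far apart that the summands have no
monomial in common. Then $z\in\ca(R_0)$, and the content of $z$ is not contained
in any $P$ as above. So there is an integer $s$, depending only on $R$, such
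that the content of $z$ in $R$ contains $c^s$ whenever $R[1/c]$ is regular.

We apply Proposition~\ref{ci} to the inverse image of $IR(u)$ in $R_0$, whose
multiplicity is at least $\ee(I)$. Since $(x)\subseteq I$, we get
$$\ee(I)\leq n!\cdot\length(R/I)+\kappa\cdot\length\bigl(R(u)/(x,z)R(u)\bigr).$$
The completion of $R(u)$ is equidimensional. By the solution of the
St\"uckrad--Vogel conjecture \cite[Theorem~2.4]{kmqsy}, there is a constant
$\kappa'$ such that $\length(R(u)/J)\leq\kappa'\ee(J)$ for every
zero-dimensional ideal $J$ of $R(u)$. Lemma~\ref{content} now gives
$$\ee(I)\leq n!\cdot\length(R/I)+\kappa\kappa's\cdot\ee(x,c).\qedhere$$
\end{proof}

\begin{question}
We have not determined the best constant in mixed characteristic. If $R$ is a
quotient of a power series ring over a Cohen ring $W$, and is flat over $W$,
does Theorem~\ref{main}~(2) hold for the Jacobian ideal of $R$ over $W$?
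\end{question}

\section{The colengths of Abhyankar valuation ideals}

We return to the sequences for which (\ref{vm}) was first considered in
\cite{els}. Let $R$ be a domain, with residue field $k$. A real valuation of the
fraction field, centered at $\bm$, is Abhyankar if its rational rank and the
transcendence degree of its residue field over $k$ add up to $n$. Divisorial
valuations are examples. For these sequences, the behavior in
Remark~\ref{norate} does not occur.

\begin{theorem}
Let $R$ be a domain with algebraically closed residue field, such that the
nilradical of $\widehat R$ has dimension less than $n$. Let $v_1,\ldots,v_r$ be
Abhyankar valuations centered at $\bm$, and put
$\ba_m=\{g\in R\mid v_i(g)\geq m\ \text{for all}\ i\}$. Then
$$n!\cdot\length(R/\ba_m)=\ee(\ba_\bullet)\,m^n+O(m^{n-1}).$$
\end{theorem}

\begin{proof}
The lower bound is Corollary~\ref{graded}. For the upper bound we use Okounkov
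bodies, as in \cite{lm} and \cite{kk}. Let $\ba_m^{(i)}$ be the ideal defined by
the conditions $v_j\geq m$ for $j\leq i$. Thus $\ba_m^{(0)}=R$ and
$\ba_m^{(r)}=\ba_m$.

Fix $i$, and let $s$ be the rational rank of $v_i$. By \cite{abhyankar}, the
value group of $v_i$ is isomorphic to $\ZZ^s$, and its residue field is finitely
generated over $k$. A flag at a smooth closed point of a model of this field
defines a valuation with value group $\ZZ^{n-s}$ and residue field $k$.
Composing $v_i$ with it, we get a valuation $v$ whose residue field is $k$ and
whose value group we identify with $\ZZ^n$. It follows that
$\length(\ba_m^{(i-1)}/\ba_m^{(i)})$ is the cardinality of
$$\Gamma_m=\{v(g)\mid g\in\ba_m^{(i-1)},\ v_i(g)<m\}.$$

The union $\Gamma$ of the sets $\Gamma_m\times\{m\}$ is a semigroup. If it is
empty, we put $\delta_i=0$. Otherwise, take $g\in\ba_m^{(i-1)}$ with $v_i(g)<m$.
For every $l\geq0$ and every nonzero $g'\in\ba_l^{(i-1)}$, we have
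$v(g^jg')\in\Gamma_{jm+l}$ for $j\gg0$. Taking $l=0$ and $l=1$, we see that
$\Gamma$ generates the group $\ZZ^{n+1}$.

Let $\Delta$ be the closed convex hull of $\bigcup_m\Gamma_m/m$, and put
$\delta_i=\vol(\Delta)$. By \cite[Theorem~1.6]{kk}, if $K$ is a compact subset
of the interior of $\Delta$, then $mK\cap\ZZ^n\subseteq\Gamma_m$ for $m\gg0$.
Hence
$$\delta_i\leq\liminf_{m\to\infty}\frac{\#\Gamma_m}{m^n}<\infty.$$
As $\Delta$ has nonempty interior and finite volume, it is compact. Therefore
$$\#\Gamma_m\leq\vol\bigl(m\Delta+[0,1]^n\bigr)=\delta_im^n+O(m^{n-1}).$$

We now sum over $i$. The last estimate gives
$\length(R/\ba_m)\leq m^n\sum_i\delta_i+O(m^{n-1})$. The preceding one, together
with Corollary~\ref{graded}, gives $n!\sum_i\delta_i\leq\ee(\ba_\bullet)$.
\end{proof}

\end{document}
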